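\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathscr L}
\newcommand{\sC}{\mathsf C}
\newcommand{\ms}{\mathsf m}
\newcommand{\pw}{\mathsf p}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exact regularity criteria]{Exact regularity criteria for fractional parabolic stochastic evolution equations}
\author{Claude}
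\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are given for the mild solution of $(\partial_t+A)^\gamma X=\dot W^Q$ to be of class $C^{n,\tau}$ in time, with values in the domain of a fractional power of $A$. All orders and exponents are covered. Mean-square regularity is characterized for every $C_0$-semigroup on a Hilbert space, and sample path regularity for analytic and for quasi-contractive semigroups. For general semigroups, path continuity is shown not to be determined by the laws of the variables $X(t)$, and it can fail for white noise although the solution exists. For spatiotemporal Whittle--Mat\'ern fields, the critical exponent is found and it is decided when this exponent is attained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Gaussian space--time models with separately adjustable smoothness in space and in time can be defined by fractional powers of a parabolic operator \cite{LBBKR}. Kirchner and Willems \cite{KW} studied such models in the abstract form
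\begin{equation}\label{eq:spde}
(\partial_t+A)^\gamma X(t)=\dot W^Q(t),\quad t\in[0,T],\qquad X(0)=0,
\end{equation}
where $-A$ generates a $C_0$-semigroup $S$ on a Hilbert space $H$. With a cylindrical Wiener process $W$, the mild solution is
\[
Z_\gamma(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}S(t-s)Q^{1/2}\rd W(s).
\]
Their main regularity result \cite[Theorem~3.12]{KW} concerns bounded analytic semigroups and the spaces $\dot H^\sigma_A=\mathsf D(A^{\sigma/2})$. Subject to an inequality involving the smoothing order of $Q$, it gives $Z_\gamma\in C^{n,0}([0,T];L^p(\Omega;\dot H_A^\sigma))$ if
\begin{equation}\label{eq:KW1}
\int_0^T\|t^{\gamma-1-n}S(t)Q^{1/2}\|^2_{\sL_2(H;\dot H^\sigma_A)}\rd t<\infty.
\end{equation}
It gives $Z_\gamma\in C^{n,\tau}([0,T];L^p(\Omega;\dot H_A^\sigma))$ if in addition
\begin{equation}\label{eq:KW2}
\gamma\ge n+\tau+\tfrac12,\qquad A^{n+\tau+1/2-\gamma}Q^{1/2}\in\sL_2(H;\dot H_A^\sigma).
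\end{equation}
For sample paths they obtain, when $n=0$, the H\"older exponents below $\tau$ \cite[Corollary~3.13]{KW}. For general $S$, the factorization method \cite{DKZ} yields continuous paths in $H$ if \eqref{eq:KW1} holds with $\sigma=0$ and some $\delta>0$ in place of $n$ \cite[Theorem~3.8]{KW}.

These conditions leave the borderline cases undecided. Such cases have mainly been studied for $\gamma=1$. When $A$ and the possibly unbounded noise covariance are diagonal in one orthonormal basis, Iscoe, Marcus, McDonald, Talagrand and Zinn \cite{IMMTZ} gave a nearly sharp test for path continuity, and Fernique \cite{F89,F92} gave an exact one. Fernique also reduced the continuity of vector-valued Gaussian processes to estimates for their scalar projections \cite{F90}. For bounded $Q$ and analytic $S$, existence implies path continuity \cite{BN}. The Ornstein--Uhlenbeck processes without continuous version in \cite{DKZ,IMMTZ} have unbounded noise operators; see the discussion in \cite[Section~2]{AN}. Recently, Veraar and van Winden \cite{VW} showed that stochastic convolutions with random square-integrable integrands can be unbounded, while those with deterministic square-integrable integrands are continuous. Their positive result concerns noise with values in $H$, whereas the noise in \eqref{eq:spde} is cylindrical. For H\"older regularity we mention the Besov--Orlicz estimates of \cite{OV} and the optimal indices for translation-invariant equations in \cite{KS}.

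\subsection{Contributions}

We replace the sufficient conditions of \cite{KW} by equivalences, valid for all $\gamma>0$, $\sigma\ge0$, $n\in\N_0$ and $\tau\in[0,1]$. No relation between $A$ and $Q$ is assumed.
\begin{enumerate}[1.,leftmargin=8mm]
\item Mean-square regularity is characterized for all $C_0$-semigroups (Theorem~\ref{thm:ms}).
\item Path regularity is characterized for all analytic semigroups (Theorem~\ref{thm:an}), and so in the whole setting of \cite[Theorem~3.12]{KW}. The loss in the H\"older exponent disappears exactly when an operator norm satisfies a bound with one logarithm to spare.
\item Path regularity is characterized for all quasi-contractive semigroups (Theorem~\ref{thm:co}). In particular, if $R(t)$ is the covariance of $Z_\gamma(t)$ in $\dot H_A^\sigma$, then the paths are continuous in that space if and only if
\[
\tr R(T)+\int_0^T\|R(h)\|\,\frac{\mathrm dh}{h}<\infty.
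\]
This extends Fernique's theorem beyond the diagonal case.
\item The last two results do not extend to all semigroups (Theorem~\ref{thm:ex}). The solution can exist and have unbounded paths even when $Q=I$. Moreover, two equations can have the same laws at every fixed time while only one has continuous paths.
\end{enumerate}
To our knowledge, the path criteria and the counterexample are new also for $\gamma=1$. For semigroups that are neither analytic nor quasi-contractive we do not obtain an explicit path criterion. There we prove necessary conditions and reduce H\"older regularity to maximal estimates (Propositions~\ref{prop:cont} and~\ref{prop:hol}).

\subsection{Outline}

Section~\ref{sec:pre} fixes the setting. The criteria are stated and proved in Section~\ref{sec:reg}, and Section~\ref{sec:ex} contains the counterexample. Whittle--Mat\'ern fields are treated in Section~\ref{sec:WM}. Three technical lemmas are deferred to Appendix~\ref{app}.

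\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

The space $H$ is real and separable, and $Q\in\sL(H)$ is self-adjoint, non-negative and non-zero. We take $T=1$, which amounts to replacing $A$ by $TA$. Fix $\eta\ge0$ such that $e^{-\eta t}S(t)$ is exponentially stable, and put
\[
E:=\dot H_A^\sigma:=\mathsf D((\eta+A)^{\sigma/2}),\qquad \|x\|_E:=\|(\eta+A)^{\sigma/2}x\|_H.
\]
The restriction of $S$ to $E$ is unitarily equivalent to $S$. Unless indicated otherwise, norms, inner products, adjoints and traces refer to $E$. For operators from $H$ to $E$, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm; both may be infinite. We set
\[
M:=\sup_{t\le1}\|S(t)\|,\qquad \ell(h):=\log(e/h),\qquad h_m:=2^{-2^m}\quad(m\in\N_0).
\]
Bounds written with $O(\cdot)$ hold on $(0,1]$. We write $C^{n,0}=C^n$. A process \emph{has paths in} a function space if one of its modifications does.

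\subsection{Gaussian processes}

We use four standard facts on centred Gaussian families $(g_i)$; see \cite[Chapter~3]{LT} and \cite[Chapter~2]{T}.
\begin{enumerate}[(G1),leftmargin=11mm]
\item If the family is countable and $\xi=\sup_i|g_i|<\infty$ a.s., then the norms $\|\xi\|_{L^p}$, $1\le p<\infty$, are finite and comparable.
\item If moreover $\E g_i^2\le s^2$, then $\mathbb P(\xi>\E\xi+\lambda s)\le e^{-\lambda^2/2}$ for $\lambda>0$. Hence $N$ centred Gaussian vectors $\xi_i\in E$ with covariances at most $\sC$ satisfy $\E\max_i\|\xi_i\|^2\lesssim\tr\sC+\|\sC\|\log N$.
\item (Sudakov) If $g_1,\dots,g_N$ have mutual $L^2$-distances at least $\lambda$, then $\lambda\sqrt{\log N}\lesssim\E\max_i|g_i|$.
\item (Fernique--Talagrand) Let $d(i,i')=\|g_i-g_{i'}\|_{L^2}$ on the index set $\cT$. Up to universal factors, the supremum of $\E\max_{i\in\mathcal I}g_i$ over finite $\mathcal I\subseteq\cT$ equals
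\[
\inf\ \sup_{i\in\cT}\sum_{m\ge0}2^{m/2}d(i,\cT_m),
\]
where the infimum is over $\cT_m\subseteq\cT$ with $|\cT_0|=1$ and $|\cT_m|\le2^{2^m}$.
\end{enumerate}

\subsection{Stochastic convolutions}

For a kernel $\Psi\in L^2(0,1;\sL_2(H;E))$ let
\[
X_\Psi(t):=\int_0^t\Psi(t-s)\rd W(s),\qquad R_\Psi(t):=\int_0^t\Psi(s)\Psi(s)^*\rd s.
\]
We extend $\Psi$ and $X_\Psi$ by zero to negative times. The process $X_\Psi$ is mean-square continuous, and $R_\Psi(t)$ is the covariance of $X_\Psi(t)$. For $\tau\in[0,1)$ define
\[
\ms_\tau(\Psi):=\|X_\Psi\|_{C^{0,\tau}([0,1];L^2(\Omega;E))},\qquad
\pw_\tau(\Psi):=\sup_{\mathcal I\subset[0,1]\text{ finite}}\E\|X_\Psi\|_{C^{0,\tau}(\mathcal I;E)}.
\]
By (G1), $\pw_\tau(\Psi)<\infty$ if $X_\Psi$ has paths in $C^{0,\tau}$. For $\tau>0$ the converse follows by extension from the dyadic times.

With $\Delta_hX(t):=X(t)-X(t-h)$ and $\Delta_h^SX(t):=X(t)-S(h)X(t-h)$, we have
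\begin{equation}\label{eq:tw}
\begin{aligned}
\Delta_hX(t)&=\Delta_h^SX(t)+(S(h)-I)X(t-h),\\
(S(h)-I)X(t)&=S(h)\Delta_hX(t)-\Delta_h^SX(t).
\end{aligned}
\end{equation}

\begin{definition}
An \emph{orbit} is a map $F\colon(0,\infty)\to\sL_2(H;E)$ with $F(t+s)=S(s)F(t)$. A \emph{model kernel} is a function $\Psi(t)=t^aF(t)$ in $L^2(0,1;\sL_2(H;E))$, where $F$ is an orbit and $a>-\frac12$.
\end{definition}

In estimates for model kernels, constants may depend on $S$, $a$ and $\tau$, but not on $F$ unless a bound on $F$ is among the hypotheses.

\section{Spatiotemporal regularity of solutions}\label{sec:reg}

\subsection{Main results}

Fix $\gamma>0$, $\sigma\ge0$, $n\in\N_0$ and $p\in[1,\infty)$. We refer to the following conditions.

\begin{assumption}\label{ass}
\begin{enumerate}[(i),leftmargin=9mm]
\item $S$ is analytic.
\item $S$ is quasi-contractive: $\|S(t)\|\le e^{wt}$ for all $t\ge0$, for some $w\ge0$ and some equivalent Hilbert norm.
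\item $A$ is boundedly invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/2$.
\end{enumerate}
\end{assumption}

Let $\Psi_j(t):=t^{\gamma-1-n+j}A^jS(t)Q^{1/2}$ for $0\le j\le n$. The basic integrability condition is
\begin{equation}\label{eq:R}\tag{R}
S(t)Q^{1/2}\in\sL_2(H;\dot H_A^{\sigma+2n})\ \text{ for all }t>0,\qquad\sum_{j=0}^n\int_0^1\|\Psi_j(t)\|_2^2\rd t<\infty.
\end{equation}
When it holds, we define
\begin{gather*}
R(t):=\sum_{j=0}^nR_{\Psi_j}(t),\qquad R_h(t):=(S(h)-I)R(t)(S(h)-I)^*,\\
\cN(R):=\tr R(1)+\int_0^1\|R(t)\|\,\frac{\mathrm dt}t.
\end{gather*}
For $n=0$, $R(t)$ is $\Gamma(\gamma)^2$ times the covariance of $Z_\gamma(t)$.

\begin{theorem}\label{thm:ms}
Let $S$ be any $C_0$-semigroup and $\tau\in(0,1)$.
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item $Z_\gamma\in C^{n,0}([0,1];L^p(\Omega;E))$ if and only if \eqref{eq:R} holds.
\item $Z_\gamma\in C^{n,\tau}([0,1];L^p(\Omega;E))$ if and only if \eqref{eq:R} holds and
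\[
\tr R(h)+\tr R_h(1)=O(h^{2\tau}).
\]
\end{enumerate}
\end{theorem}

For analytic semigroups most criteria involve only the two functions
\[
u(t):=t^{\gamma-n-1/2}\|S(t)Q^{1/2}\|_2,\qquad v(t):=t^{\gamma-n-1/2}\|S(t)Q^{1/2}\|.
\]

\begin{theorem}\label{thm:an}
Suppose Assumption~\textup{\ref{ass}(i)} and let $\tau\in(0,1)$.
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item Condition \eqref{eq:R} is equivalent to $\int_0^1u(t)^2\,\frac{\mathrm dt}t<\infty$. Moreover, $Z_\gamma$ belongs to $C^{n,\tau}([0,1];L^p(\Omega;E))$ if and only if $u(t)=O(t^\tau)$.
\item $Z_\gamma$ has paths in $C^{n,0}([0,1];E)$ if and only if \eqref{eq:R} holds and
\[
\sup_{\|y\|\le1}\int_0^1(R(h)y,y)^{1/2}\,\frac{\mathrm dh}{h\sqrt{\ell(h)}}<\infty.
\]
\item $Z_\gamma$ has paths in $C^{n,\tau}([0,1];E)$ if and only if $u(t)+\sqrt{\ell(t)}\,v(t)=O(t^\tau)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:co}
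Suppose Assumption~\textup{\ref{ass}(ii)} and let $\tau\in(0,1)$.
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item $Z_\gamma$ has paths in $C^{n,0}([0,1];E)$ if and only if \eqref{eq:R} holds and $\cN(R)<\infty$.
\item $Z_\gamma$ has paths in $C^{n,\tau}([0,1];E)$ if and only if \eqref{eq:R} holds,
\[
\tr R(h)+\ell(h)\|R(h)\|+\cN(R_h)=O(h^{2\tau}),
\]
and the numbers $s_k:=2^{k\tau}\|R_{2^{-k}}(1)\|^{1/2}$ satisfy
\begin{equation}\label{eq:V}
\sum_{k\ge0}\exp(-\lambda/s_k^2)<\infty\quad\text{for some }\lambda>0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:lip}
For $n\ge1$, the proofs show that in each theorem $C^{n,0}$ may be replaced by the Lipschitz class $C^{n-1,1}$. This settles the exponent $\tau=1$. By (G1), the path norms above have moments of all orders whenever they are finite.
\end{remark}

\begin{remark}
The condition $\int_0^1u^2\,\frac{\mathrm dt}t<\infty$ is \eqref{eq:KW1}, which is therefore necessary and needs no side condition. The estimate $\|(tA)^cS(t)\|\lesssim_c1$ shows that \eqref{eq:KW2} implies $u(t)=O(t^\tau)$. Thus Theorem~\ref{thm:an}(a) contains \cite[Theorem~3.12]{KW}. Section~\ref{sec:WM} gives examples with $u(t)=O(t^\tau)$ in which \eqref{eq:KW2} fails.
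\end{remark}

\subsection{Simplified conditions}

If $S$ is analytic and $F$ is an orbit, then $F^{(j)}(t)=(-A)^jS(t/2)F(t/2)$ and $\|A^jS(t)\|\lesssim t^{-j}$ on $(0,1]$. Consequently,
\begin{equation}\label{eq:an}
\begin{aligned}
\|\Psi_j(t)\|_2+t\|\Psi_j'(t)\|_2&\lesssim t^{-1/2}u(t/2),\\
\|\Psi_j(t)\|+t\|\Psi_j'(t)\|&\lesssim t^{-1/2}v(t/2).
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:free}
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item Under Assumption~\textup{\ref{ass}(i)} or \textup{(ii)}, the mild solution has continuous paths in $H$ whenever it exists.
\item Suppose Assumption~\textup{\ref{ass}(i)}. Let $\tau\in[0,1)$, $Q^{1/2}\in\sL(H;\dot H_A^r)$ with $0\le r\le\sigma$, and $\gamma>n+\tau+\frac{1+\sigma-r}2$. Then $Z_\gamma$ has paths in $C^{n,\tau}([0,1];E)$ if and only if $Z_\gamma\in C^{n,\tau}([0,1];L^p(\Omega;E))$.
\end{enumerate}
\end{corollary}

\begin{proof}
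In (a), existence is \eqref{eq:R} with $n=\sigma=0$. It forces $\gamma>\frac12$, and $\|R(h)\|\lesssim h^{2\gamma-1}$. In (b), $v(t)\lesssim t^{\tau+\varepsilon}$ for some $\varepsilon>0$, so that under \eqref{eq:R} we have $\|R(h)\|\lesssim h^{2\varepsilon}$ by \eqref{eq:an}. Now apply Theorems~\ref{thm:an} and~\ref{thm:co}.
\end{proof}

The next corollary applies to every strictly positive self-adjoint $A$. Its proof adapts Le Merdy's square function method for admissible operators \cite{LM}.

\begin{corollary}
Under Assumption~\textup{\ref{ass}(iii)}, $Z_\gamma$ has paths in $C^{n,0}([0,1];E)$ if and only if
\[
\int_0^1\Bigl(u(h)^2+\sup_{t\le h}v(t)^2\Bigr)\frac{\mathrm dh}h<\infty.
\]
\end{corollary}

\begin{proof}
The semigroup is analytic. The square function estimates \cite[Lemma~B.7]{KW} for $A$ and $A^*$ give
\[
\int_0^\infty\|A^{1/2}S(t)x\|^2\rd t\eqsim\|x\|^2,\qquad\int_0^\infty\|tA^*S(t)^*y\|^2\,\frac{\mathrm dt}t\lesssim\|y\|^2.
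\]
The first integral defines a Hilbert norm in which $S$ is contractive. By Theorems~\ref{thm:an}(a) and~\ref{thm:co}(a), it suffices to show $\|R(h)\|\eqsim V^2$ under \eqref{eq:R}, where $V:=\sup_{t\le h}v(t)$. The lower bound is Lemma~\ref{lem:op}.

For the upper bound write $\Psi_j(t)=t^{b-1/2}F(t)$ with $b>0$. By \eqref{eq:an}, $t^b\|F(t)\|\lesssim V$ for $t\le h$. From $F(t)=F(h)+\int_t^hAS(s/2)F(s/2)\rd s$ we get
\[
t^b\|F(t)^*y\|\lesssim V(t/h)^b\|y\|+V\int_t^h(t/s)^b\|sA^*S(s/2)^*y\|\,\frac{\mathrm ds}s.
\]
Young's inequality in $L^2(\frac{\mathrm dt}t)$ yields $(R_{\Psi_j}(h)y,y)\lesssim V^2\|y\|^2$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:ms}--\ref{thm:co}}

By (G1) we may take $p=2$. We first reduce all statements to the case of one model kernel and no derivatives.

\subsubsection{Reduction to model kernels}

Let $\Phi(t):=t^{\gamma-1}S(t)Q^{1/2}$.

\begin{lemma}\label{lem:red}
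Theorem~\textup{\ref{thm:ms}(a)} holds, also with $C^{n-1,1}$ in place of $C^{n,0}$ if $n\ge1$. Under \eqref{eq:R}, the $\Psi_j$ are model kernels, $\Phi^{(n)}$ is a linear combination of them, $\Gamma(\gamma)Z_\gamma^{(n)}=X_{\Phi^{(n)}}$, and
\begin{equation}\label{eq:red}
\mathsf n(\Phi^{(n)})\eqsim\sum_{j=0}^n\mathsf n(\Psi_j)\qquad\text{for }\mathsf n\in\{\ms_\tau,\pw_\tau\},\ \tau\in[0,1).
\end{equation}
\end{lemma}

\begin{proof}
We have $Z_\gamma(1)\in L^2(\Omega;E)$ if and only if $\Phi\in L^2(0,1;\sL_2(H;E))$. This is It\^o's isometry; for necessity, regularize by powers of $\mu(\mu+A)^{-1}$ and use Fatou's lemma. In this case $F(t):=S(t)Q^{1/2}$ is an orbit.

For any kernel $\Psi$,
\[
\|\Delta_hX_\Psi(1)\|_{L^2(\Omega;E)}=\|\Delta_h\Psi\|_{L^2(-\infty,1;\sL_2(H;E))}.
\]
So if $X_\Psi$ is mean-square Lipschitz, then $\Psi\in H^1(0,1;\sL_2(H;E))$ and $\Psi(0)=0$. Conversely, for such $\Psi$ the stochastic Fubini theorem gives $X_\Psi(t)=\int_0^tX_{\Psi'}(s)\rd s$. By induction, either regularity statement in the lemma is equivalent to
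\begin{equation}\label{eq:Hn}
\Phi\in H^n(0,1;\sL_2(H;E)),\qquad\Phi^{(i)}(0)=0\quad(i<n),
\end{equation}
and then $\Gamma(\gamma)Z_\gamma^{(n)}=X_{\Phi^{(n)}}$.

Left multiplication by $S$ is a $C_0$-semigroup on $\sL_2(H;E)$. Hence an orbit that is differentiable almost everywhere on $(0,1)$ is differentiable everywhere, and its derivative is again an orbit. Under either \eqref{eq:Hn} or \eqref{eq:R} we thus have $F^{(j)}=(-A)^jF$ for $j\le n$. By the Leibniz rule, the families
\[
(\Psi_j)_{0\le j\le n}\qquad\text{and}\qquad(t^{-i}\Phi^{(n-i)})_{0\le i\le n}
\]
have the same linear span. If \eqref{eq:R} holds, the second family lies in $L^2$, which implies \eqref{eq:Hn}. If \eqref{eq:Hn} holds, Taylor's formula gives
\begin{equation}\label{eq:tay}
t^{-i}\Phi^{(n-i)}(t)=\int_0^1\frac{(1-\lambda)^{i-1}}{(i-1)!}\,\Phi^{(n)}(\lambda t)\rd\lambda,\qquad1\le i\le n.
\end{equation}
Since $\|\Psi(\lambda\,\cdot)\|_{L^2}\le\lambda^{-1/2}\|\Psi\|_{L^2}$, this implies \eqref{eq:R}. As $\|F(t)\|_2$ is bounded below near zero, \eqref{eq:R} forces $\gamma-1-n>-\frac12$. So the $\Psi_j$ are model kernels.

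By Brownian scaling, $X_{\Psi(\lambda\cdot)}$ has the law of $\lambda^{-1/2}X_\Psi(\lambda\,\cdot)$. Therefore $\mathsf n(\Psi(\lambda\,\cdot))\le\lambda^{-1/2}\mathsf n(\Psi)$. Since $\mathsf n$ is a supremum of continuous seminorms on $L^2$, Minkowski's inequality applies to \eqref{eq:tay} and proves \eqref{eq:red}.
\end{proof}

Suppose that $Z_\gamma$ has paths in $C^{n,\tau}$, or in $C^{n-1,1}$ with $\tau:=0$. By (G1) and dominated convergence, it has the same regularity in mean square. So \eqref{eq:R} holds. Moreover $\pw_\tau(\Phi^{(n)})<\infty$, since $Z_\gamma^{(n)}$ is the path derivative, respectively a limit of difference quotients bounded by the Lipschitz constant. By \eqref{eq:red}, all $\pw_\tau(\Psi_j)$ are finite. Conversely, if \eqref{eq:R} holds and every $X_{\Psi_j}$ has paths in $C^{0,\tau}$, then $n$ integrations show that $Z_\gamma$ has paths in $C^{n,\tau}$.

Each condition on $R$ in the theorems holds if and only if it holds for all $R_{\Psi_j}$. In the next two propositions, and in the proof of Theorem~\ref{thm:ms}(b), we therefore fix a model kernel $\Psi(t)=t^aF(t)$ and write
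\[
X=X_\Psi,\qquad R=R_\Psi,\qquad K^2=\tr R(1).
\]
The symbols $R_h$ and $s_k$ then refer to this $R$.

\subsubsection{Mean-square regularity}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ms}(b)}]
As $\tr R(h)=\E\|X(h)-X(0)\|^2$, the bound $\tr R(h)=O(h^{2\tau})$ is necessary. If it holds, then $\sup_t\E\|\Delta_h^SX(t)\|^2=O(h^{2\tau})$ by Lemma~\ref{lem:mod}(b). By \eqref{eq:tw}, $\ms_\tau(\Psi)<\infty$ is then equivalent to
\[
\tr R_h(1)=\sup_t\E\|(S(h)-I)X(t)\|^2=O(h^{2\tau}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:an}(a)}]
The first claim follows from \eqref{eq:an}. The bound $u(t)=O(t^\tau)$ is necessary by Theorem~\ref{thm:ms}(b) and Lemma~\ref{lem:mod}(a). Conversely, it implies \eqref{eq:R}. Split the integral below at $2h$, and use the bound \eqref{eq:an} for $\Psi_j$ on the left part and for $\Psi_j'$ on the right part. This gives
\begin{equation}\label{eq:inc}
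\int_0^1\|\Delta_h\Psi_j(t)\|_2^2\rd t\lesssim\int_0^{2h}t^{2\tau-1}\rd t+h^2\int_h^1t^{2\tau-3}\rd t\lesssim h^{2\tau}.
\end{equation}
Hence $\ms_\tau(\Psi_j)<\infty$ for all $j$.
\end{proof}

\subsubsection{Continuous paths}

For $\Lambda\subseteq\N_0$ put
\[
J_\Lambda(R):=\sup_{\|y\|\le1}\sum_{m\in\Lambda}2^{m/2}(R(h_m)y,y)^{1/2},\qquad J(R):=J_{\N_0}(R).
\]
The function $R$ is increasing, and on $[h_{m+1},h_m]$ the measures $\frac{\mathrm dh}h$ and $\frac{\mathrm dh}{h\sqrt{\ell(h)}}$ have masses comparable to $2^m$ and $2^{m/2}$. Thus the supremum in Theorem~\ref{thm:an}(b) is finite if and only if $J(R)$ is, and
\begin{equation}\label{eq:N}
\cN(R)\eqsim K^2+\sum_{m\ge0}2^m\|R(h_m)\|.
\end{equation}
Theorems~\ref{thm:an}(b) and~\ref{thm:co}(a) therefore follow from the next result.

\begin{proposition}\label{prop:cont}
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item For every $C_0$-semigroup, $\cN(R)^{1/2}\lesssim K+J(R)\lesssim\pw_0(\Psi)$.
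\item Under Assumption~\textup{\ref{ass}(i)}, $\pw_0(\Psi)\lesssim K+J(R)$.
\item Under Assumption~\textup{\ref{ass}(ii)}, $\pw_0(\Psi)\lesssim\cN(R)^{1/2}$.
\item Under either assumption, $\pw_0(\Psi)<\infty$ implies that $X$ has continuous paths.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (G1), $K\lesssim\pw_0(\Psi)$. Fix $\|y\|\le1$ and let $d$ be the metric of the process $(X(t),y)$. The contribution of the noise between $s$ and $t$ gives $d(t,s)^2\ge(R(|t-s|)y,y)$. By (G4), there are sets $\cT_m\subset[0,1]$ with at most $1/h_m$ points such that
\[
\sum_m2^{m/2}d(t,\cT_m)\lesssim\pw_0(\Psi)\qquad\text{for all }t.
\]
The points within Euclidean distance $h_m/4$ of $\cT_m$ form a set of measure at most $\frac12$. Integrating in $t$, we get $\sum_m2^{m/2}(R(h_m/4)y,y)^{1/2}\lesssim\pw_0(\Psi)$. Since $h_m/4\ge h_{m+1}$ for $m\ge1$, the second inequality follows.

Next let $\Lambda_1,\dots,\Lambda_N$ be disjoint, and let $q_i(y)$ be the sum defining $J_{\Lambda_i}(R)$. Take unit vectors $y_i$, numbers $c_i\ge0$ with $\sum c_i^2=1$, and $y=\sum\pm c_iy_i$ with independent random signs. Then $\E\|y\|\le1$, and $\E q_i(y)\ge c_iq_i(y_i)$ by Jensen's inequality. Hence $\sum c_iq_i(y_i)\le J(R)$, which means
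\begin{equation}\label{eq:blocks}
\sum_iJ_{\Lambda_i}(R)^2\le J(R)^2.
\end{equation}
Taking singletons and using \eqref{eq:N} proves the first inequality.

(b) We chain separately in $t$ and $y$, following the idea of \cite{F90}. Analyticity gives $\|\Psi'(t)\|_2\lesssim t^{-1}\|\Psi(t/2)\|_2$. Let $h\le h_{m+1}=h_m^2$ and $\|y\|\le1$. Splitting $\int_0^1\|\Delta_h\Psi(r)^*y\|_H^2\rd r$ at $r=h_m$, we find
\begin{align*}
\E(\Delta_hX(t),y)^2&\le4(R(h_m)y,y)+h^2\int_{h_m/2}^1\|\Psi'(r)\|_2^2\rd r\\
&\lesssim(R(h_m)y,y)+h_m^2K^2.
\end{align*}
Let $B$ be the unit ball of $E$ and $d_1$ the metric of $(X(1),y)$, $y\in B$. By (G4) there are $B_m\subset B$ with $|B_m|\le2^{2^m}$ and $\sup_y\sum_m2^{m/2}d_1(y,B_m)\lesssim K$.

For the process $(X(t),y)$ on $[0,1]\times B$, choose $\cT_0=\cT_1=\{(0,0)\}$ and
\[
\cT_{m+2}=\{ih_{m+1}:0\le i<1/h_{m+1}\}\times B_m.
\]
These sets have admissible cardinalities. Since $R(s)\le R(1)$ for all $s$,
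\[
d((t,y),\cT_{m+2})\lesssim(R(h_m)y,y)^{1/2}+h_mK+d_1(y,B_m).
\]
Another application of (G4) gives the claim.

(c) Changing to an equivalent Hilbert norm affects both sides only by constants. So assume that $S_w(t):=e^{-wt}S(t)$ is contractive. We split $\|x\|^2$ according to the time at which it is dissipated. For $r\le r'$ let
\[
D(r,r'):=\bigl(S_w(r)^*S_w(r)-S_w(r')^*S_w(r')\bigr)^{1/2},\qquad D_m:=D(h_{m+1},h_{m-1}).
\]
Fix an integer $l\ge2$ with $(2a+2)2^{1-l}\le\frac12$. By telescoping,
\begin{equation}\label{eq:tel}
\|x\|^2=\|S_w(h_l)x\|^2+\sum_{m\ge l}\|D(h_{m+1},h_m)x\|^2,\qquad\sum_{m\ge l}D_m^2\le2I.
\end{equation}
The function $\|S_w(\cdot)x\|$ is non-increasing and $2h_m\le h_{m-1}$. Therefore
\[
\|D(h_{m+1},h_m)S(r)x\|\le e^w\|D_mx\|\qquad(0\le r\le h_m).
\]

Let $\varepsilon$ and $\xi_r$ be as in Lemma~\ref{lem:mod}(c). Put $\delta_m:=h_{m+1}^N$, where $N\in\N$ satisfies $N\varepsilon\ge a+\frac32$. Given $t$, let $s$ be the largest multiple of $\delta_m$ with $s\le t$. As $\|D(h_{m+1},h_m)x\|\le\|S(h_{m+1})x\|$, almost surely
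\[
\|D(h_{m+1},h_m)X(t)\|\le e^w\|D_mX(s)\|+\xi_{h_{m+1}}\delta_m^\varepsilon.
\]
The last term has $L^2$-norm at most a constant times $h_{m+1}K$. The logarithm of the number of grid points $s$ is $O(2^m)$, so by (G2)
\[
\E\max_s\|D_mX(s)\|^2\lesssim\tr(D_mR(1)D_m)+2^m\|D_mR(1)D_m\|.
\]
By \eqref{eq:tel}, the traces sum to at most $2K^2$.

To estimate the operator norms, put $\rho:=h_{m-l}$ and $f(t):=e^{-2wt}\|F(t)\|_2^2$. The function $f$ is non-increasing, and
\[
\|D_m\Psi(t)\|_2^2=t^{2a}e^{2wt}\bigl(f(t+h_{m+1})-f(t+h_{m-1})\bigr).
\]
Using $t^{2a}\le\rho^{-1}$ on $[\rho,1]$, Lemma~\ref{lem:mod}(a) and the choice of $l$, we obtain
\begin{align*}
\int_\rho^1\|D_m\Psi(t)\|_2^2\rd t&\lesssim\rho^{-1}\int_\rho^1\bigl(f(t)-f(t+h_{m-1})\bigr)\rd t\le\rho^{-1}h_{m-1}f(\rho)\\
&\lesssim\rho^{-2a-2}h_{m-1}K^2\le h_{m-1}^{1/2}K^2.
\end{align*}
Since $\|D_m\|\le1$, this gives
\[
\|D_mR(1)D_m\|\lesssim\|R(h_{m-l})\|+h_{m-1}^{1/2}K^2.
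\]
Finally, $\|S(h_l)X(t)\|\le\xi_{h_l}$. Insert these bounds into \eqref{eq:tel}, sum over $m\ge l$ and use \eqref{eq:N}.

(d) In both cases $\pw_0(\Psi)\eqsim K+J(R)$, uniformly over model kernels with exponent $a$. If $J(R)<\infty$, then $J_{\{m\ge N\}}(R)\to0$ as $N\to\infty$. Otherwise there would be infinitely many disjoint finite sets $\Lambda_i$ with $J_{\Lambda_i}(R)$ bounded below, contrary to \eqref{eq:blocks}.

The model kernel $(S(r)-I)\Psi$ has covariance function $R_r$. By dominated convergence, $\tr R_r(1)\to0$ as $r\downarrow0$. Also
\[
J(R_r)\le\sum_{m<N}2^{m/2}(\tr R_r(1))^{1/2}+(M+1)J_{\{m\ge N\}}(R).
\]
Hence $\pw_0((S(r)-I)\Psi)\to0$. The processes $S(r)X$ have continuous paths by Lemma~\ref{lem:mod}(c). They therefore converge in $L^1(\Omega;C([0,1];E))$ to a modification of $X$.
\end{proof}

\subsubsection{H\"older continuous paths}

Theorem~\ref{thm:co}(b) follows from Proposition~\ref{prop:cont}(a),(c), applied to the kernels $(S(h)-I)\Psi$, and from the next result.

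\begin{proposition}\label{prop:hol}
Let $S$ be any $C_0$-semigroup and $\tau\in(0,1)$. Then $\pw_\tau(\Psi)<\infty$ if and only if \eqref{eq:V} holds together with
\begin{align}
\tr R(h)+\ell(h)\|R(h)\|&=O(h^{2\tau}),\label{eq:H1}\\
\pw_0((S(h)-I)\Psi)&=O(h^\tau).\label{eq:H2}
\end{align}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:chain} and~\ref{lem:mod}(b), condition \eqref{eq:H1} implies that $X$ has a continuous modification with
\begin{equation}\label{eq:twH}
\sup_t\|\Delta_h^SX(t)\|\le\xi h^\tau\quad(0<h\le1),\qquad\xi\in L^2(\Omega).
\end{equation}

Suppose that all three conditions hold. The variables
\[
Y_k:=2^{k\tau}\sup_t\|(S(2^{-k})-I)X(t)\|
\]
have bounded means by \eqref{eq:H2}. By (G2), $\mathbb P(Y_k>\E Y_k+\mu)\le\exp(-\mu^2/2s_k^2)$. So \eqref{eq:V} and the Borel--Cantelli lemma give $\sup_kY_k<\infty$ a.s. By \eqref{eq:tw} and \eqref{eq:twH}, $\sup_{k,t}2^{k\tau}\|\Delta_{2^{-k}}X(t)\|<\infty$ a.s. For a continuous path this is $\tau$-H\"older continuity.

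Conversely, suppose $\pw_\tau(\Psi)<\infty$. Normalize so that $\pw_\tau(\Psi)\le1$ and $\ms_\tau(\Psi)\le1$; then $\tr R(h)\le h^{2\tau}$. Let $h\le\frac12$ and $\|y\|=1$. The variables $(\Delta_hX(ih),y)$, $1\le i\le1/h$, have mutual distances at least $(R(h)y,y)^{1/2}$, because the later of any two contains an independent contribution of that size. Thus (G3) gives \eqref{eq:H1}. Then \eqref{eq:H2} follows from \eqref{eq:tw} and \eqref{eq:twH}.

It remains to prove \eqref{eq:V}. Put
\[
\tilde s_k:=2^{k\tau}\sup_{\|y\|=1}\|(\Delta_{2^{-k}}X(1),y)\|_{L^2}\le1.
\]
By \eqref{eq:tw}, \eqref{eq:H1} and Lemma~\ref{lem:mod}(b), $s_k\lesssim\tilde s_k+(1+k)^{-1/2}$. It therefore suffices to show
\begin{equation}\label{eq:count}
\log\#\{k:\tilde s_k>\lambda\}\lesssim\lambda^{-2},\qquad0<\lambda\le1.
\end{equation}
For each $k$ in this set choose a unit vector $y_k$ such that
\[
f_k:=2^{k\tau}\Delta_{2^{-k}}\Psi(\cdot)^*y_k\in L^2(-\infty,1;H)
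\]
has norm greater than $\lambda$. The variables $g_k:=2^{k\tau}(\Delta_{2^{-k}}X(1),y_k)$ have the same mutual distances as the $f_k$, and $\E\sup_k|g_k|\le1$.

The averaging operator $\Pi_\delta f:=\delta^{-1}\int_0^\delta f(\cdot-s)\rd s$ is a contraction on $L^2(-\infty,1;H)$ and satisfies $\delta\Pi_\delta\Delta_h=h\Pi_h\Delta_\delta$. For $i<k$ and $\delta=2^{-(i+k)/2}$, the bound $\|\Delta_h\Psi(\cdot)^*y\|_{L^2}\le h^\tau\|y\|$ thus gives
\[
\|\Pi_\delta f_k\|\le2^{-(1-\tau)(k-i)/2},\qquad\|f_i-\Pi_\delta f_i\|\le2\cdot2^{-\tau(k-i)/2}.
\]
Hence $\|f_i-f_k\|\ge\|\Pi_\delta f_i-\Pi_\delta f_k\|\ge\lambda/2$ as soon as $k-i\ge N$, for an integer $N\lesssim\log(6/\lambda)$. Applying (G3) in each residue class modulo $N$ proves \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:an}(c)}]
Necessity follows from \eqref{eq:H1} for $\Psi_0$ and Lemmas~\ref{lem:mod}(a) and~\ref{lem:op}. Conversely, the stated bound implies \eqref{eq:R} and \eqref{eq:inc}. The same splitting, with the second line of \eqref{eq:an}, gives
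\[
\int_0^1\|\Delta_h\Psi_j(t)\|^2\rd t\lesssim h^{2\tau}/\ell(h).
\]
These two integrals bound the trace and the norm of the covariance of $\Delta_hX_{\Psi_j}(t)$. Lemma~\ref{lem:chain}, with the identity semigroup, completes the proof.
\end{proof}

\section{A counterexample for general semigroups}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let $\gamma>\frac12$ and $\sigma=n=0$.
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item There is a bounded $C_0$-semigroup on a separable Hilbert space such that, for $Q=I$, the mild solution exists and $\sup_{t\in[0,1]\cap\mathbb Q}\|Z_\gamma(t)\|=\infty$ a.s.
\item There are $Q$ and bounded $C_0$-semigroups $S,\widetilde S$ with $S(t)QS(t)^*=\widetilde S(t)Q\widetilde S(t)^*$ for all $t$, such that both mild solutions exist, the one for $\widetilde S$ has continuous paths, and the one for $S$ is a.s.\ unbounded.
\end{enumerate}
\end{theorem}

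In (a) we have $\|R(h)\|\lesssim h^{2\gamma-1}$. So Theorems~\ref{thm:an}(b) and~\ref{thm:co}(a) fail without their hypotheses, and $\delta=0$ is not enough for continuous paths in \cite[Theorem~3.8]{KW}. By (b), no condition on the laws of the individual variables $Z_\gamma(t)$ characterizes path continuity for all semigroups.

Building semigroups from multipliers on a conditional basis is a classical device \cite{BC}, also used in \cite{VW}. We attach to each basis vector a large block with fast rotations. These rotations occasionally align the solution in the block with that basis vector.

\begin{proof}
\emph{Step 1: the space.} There is a real Hilbert space $H_0$ with a Schauder basis $(e_k)_{k\ge1}$, coordinate functionals $e_k^*$ of norm one, and a vector $f$ such that $(e_k,f)\ge0$ and $\sum(e_k,f)^2=\infty$. Indeed, take Babenko's basis $x^{-1/3}\cos((k-1)x)$ of $L^2(0,\pi)$ \cite{B} and $f(x)=x^{-1/3}$, and adjust the signs and the normalization. Choose $b_k>0$ with
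\[
\sum_kb_k^2<\infty,\qquad\sum_kb_k(e_k,f)=\infty.
\]

Let $V_k=\mathbb C^{d_k}$, regarded as a real Euclidean space, with $d_k$ to be chosen. Let $\mathbf 1_k=d_k^{-1/2}(1,\dots,1)$, let $V_k'$ be its orthogonal complement, and set $H:=H_0\oplus\bigoplus_kV_k'$. Define $\pi_k\colon H\to V_k$ and $\iota_k\colon V_k\to H$ by
\[
\pi_k(x,(z_l)_l):=e_k^*(x)\mathbf 1_k+z_k,\qquad\iota_k(c\mathbf 1_k+z):=ce_k+z\quad(z\in V_k').
\]
Then $\pi_k\pi_k^*=I$, $\pi_k\iota_l=\delta_{kl}I$ and $\sup_k\|\iota_k\|<\infty$. The projections $P_N:=\sum_{k\le N}\iota_k\pi_k$ are uniformly bounded and converge strongly to $I$.

For (a) take $Q=I$ and $q_k=1$. For (b) take $Q=\sum q_k\iota_k\iota_k^*$ with $q_k=2^{-k}$. In both cases $\pi_kQ\pi_k^*=q_kI$.

\emph{Step 2: the semigroup.} Define $\lambda_k$ by $q_kd_k\lambda_k^{1-2\gamma}=b_k^2$. We will choose $d_k$ and real frequencies $\omega_{k,1},\dots,\omega_{k,d_k}$ so that
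\begin{equation}\label{eq:lac}
\lambda_1\ge2,\qquad\lambda_{k+1}\ge2\bigl(\lambda_k+\max_l|\omega_{k,l}|\bigr).
\end{equation}
Put $S_k(t):=e^{-\lambda_kt}\operatorname{diag}(e^{i\omega_{k,l}t})$ and $S(t):=\sum_k\iota_kS_k(t)\pi_k$.

Given $t>0$, let $N$ be the number of $k$ with $\lambda_kt\le1$. Then $\|S_k(t)-I\|\le2^{k+1-N}$ for $k<N$, $\|S_k(t)\|\le1$ for $k=N$, and $\|S_k(t)\|\le\exp(-2^{k-N-1})$ for $k>N$. So $S(t)-P_N$ is bounded uniformly in $t$, where $P_0:=0$. It follows that $S$ is a bounded $C_0$-semigroup.

Moreover, $\|S(t)Q^{1/2}\|_2\lesssim\sum_kb_k\lambda_k^{\gamma-1/2}e^{-\lambda_kt}$, and hence
\[
\int_0^\infty\|t^{\gamma-1}S(t)Q^{1/2}\|_2^2\rd t\lesssim\sum_{k,l}b_kb_l\Bigl(\frac{\sqrt{\lambda_k\lambda_l}}{\lambda_k+\lambda_l}\Bigr)^{2\gamma-1}\lesssim\sum_kb_k^2<\infty.
\]
Thus the mild solution exists.

\emph{Step 3: the parameters.} By rotation invariance of complex Brownian motion,
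\[
x_k(t):=(\pi_kZ_\gamma(t),\mathbf 1_k)=d_k^{-1/2}\operatorname{Re}\sum_{l=1}^{d_k}e^{i\omega_{k,l}t}\zeta_l(t),
\]
where
\[
\zeta_l(t)=\frac{\sqrt{q_k}}{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}e^{-\lambda_k(t-s)}\rd\beta_l(s)
\]
with independent complex Brownian motions $\beta_l$. The $\zeta_l$ are continuous, and their joint law does not depend on the frequencies. For $t\in[\frac12,1]$ we have $\E|\zeta_l(t)|^2\eqsim b_k^2/d_k$. So $\Sigma_k(t):=d_k^{-1/2}\sum_l|\zeta_l(t)|$ has mean at least $2cb_k$ and variance $O(b_k^2/d_k)$, where $c=c(\gamma)>0$.

Let $\mathcal D_\nu$ be the family of closed dyadic intervals of length $2^{-\nu}$ in $[\frac12,1]$, and put $\nu_0=1$. Suppose that $\nu_{k-1}$ and the first $k-1$ blocks have been chosen. The law of $x_k$ depends only on the $k$th block, and we make three choices in turn.

First take $d_k$ so large that \eqref{eq:lac} holds and that, with probability at least $1-2^{-k}$, $\Sigma_k>cb_k$ at the midpoint of every interval in $\mathcal D_{\nu_{k-1}}$. This is possible by Chebyshev's inequality.

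Next let $\omega_{k,l}=\rho\theta_l$ with rationally independent $\theta_l$. By Kronecker's theorem, for every $\varepsilon>0$ and all large $\rho$, the curve $t\mapsto(e^{i\omega_{k,l}t})_l$ is $\varepsilon$-dense in the torus on every interval of length $\varepsilon$. By continuity of the $\zeta_l$, we can thus fix $\rho$ so that, with probability at least $1-2\cdot2^{-k}$, the supremum of $x_k$ exceeds $cb_k$ on every interval in $\mathcal D_{\nu_{k-1}}$.

Finally, by continuity of $x_k$, there is $\nu_k>\nu_{k-1}$ such that the following event has probability at least $1-3\cdot2^{-k}$: every interval in $\mathcal D_{\nu_{k-1}}$ contains an interval in $\mathcal D_{\nu_k}$ on which $x_k>cb_k$.

\emph{Step 4: conclusion.} Almost surely, these last events occur for all $k$ from some $k_0$ on. Nested intervals then give dyadic times $t_N$ with $x_k(t_N)>cb_k$ for $k_0\le k\le N$. Therefore
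\[
(P_NZ_\gamma(t_N),f)\ge c\sum_{k=k_0}^Nb_k(e_k,f)-\sum_{k<k_0}(e_k,f)\sup_t|x_k(t)|\longrightarrow\infty.
\]
Since the $P_N$ are uniformly bounded, $Z_\gamma$ is unbounded on the dyadic times.

For (b), define $\widetilde S$ with the same $\lambda_k$ and all frequencies equal to zero. Step~2 applies to it, and
\[
S(t)QS(t)^*=\sum_kq_ke^{-2\lambda_kt}\iota_k\iota_k^*=\widetilde S(t)Q\widetilde S(t)^*.
\]
As $\|\widetilde S'(t)\|\lesssim\sum_k\lambda_ke^{-\lambda_kt}\lesssim1/t$, the semigroup $\widetilde S$ is analytic. Its mild solution has continuous paths by Corollary~\ref{cor:free}(a).
\end{proof}

\section{Spatiotemporal Whittle--Mat\'ern fields}\label{sec:WM}

Let $L$ and $\widetilde L$ be symmetric, strongly elliptic second-order operators with Dirichlet conditions on a bounded Lipschitz domain $\mathcal D\subset\mathbb R^d$, as in \cite[Section~5.1]{KW}. The eigenvalues of $L$ satisfy Weyl's law $\lambda_j\eqsim j^{2/d}$. On $H=L^2(\mathcal D)$ take $A=L^\beta$ and $Q=\widetilde L^{-\alpha}$, with $\beta>0$ and $\alpha\ge0$.

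We assume $\mathsf D(L^{\alpha/2})=\mathsf D(\widetilde L^{\alpha/2})$. This holds under the common diagonalization assumed in \cite[Corollary~5.2]{KW}. By interpolation, it also holds for arbitrary $L,\widetilde L$ if $\alpha\le1$. Put
\[
\mu:=\beta\sigma-\alpha+\frac d2,\qquad\theta:=\gamma-\frac12-\frac{\mu\vee0}{2\beta}.
\]

\begin{corollary}
Let $n\in\N_0$ and $\tau\in[0,1)$, and consider $C^{n,\tau}$-regularity of $Z_\gamma$ in $\dot H_A^\sigma$.
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item If $n+\tau<\theta$, it holds both in mean square and pathwise.
\item If $n+\tau>\theta$, or if $n=\theta$ and $\tau=0$, it holds in neither sense.
\item If $n+\tau=\theta$ and $\tau>0$, it holds in mean square if and only if $\mu\ne0$, and pathwise if and only if $\mu>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The operator $L^{\alpha/2}\widetilde L^{-\alpha/2}$ is an isomorphism of $H$. Hence
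\[
\|S(t)Q^{1/2}\|_2^2\eqsim\sum_j\lambda_j^{\beta\sigma-\alpha}e^{-2t\lambda_j^\beta},\qquad\|S(t)Q^{1/2}\|^2\eqsim\sup_j\lambda_j^{\beta\sigma-\alpha}e^{-2t\lambda_j^\beta}.
\]
By Weyl's law, $u(t)\eqsim t^{\theta-n}$ if $\mu\ne0$, and $u(t)\eqsim t^{\theta-n}\sqrt{\ell(t)}$ if $\mu=0$. If $\mu\le0$, then $v(t)\eqsim t^{\theta-n}$. If $\mu>0$, then $v(t)\lesssim t^{\theta-n+\varepsilon}$ with $\varepsilon=(\mu\wedge\frac d2)/(2\beta)>0$. Now apply Theorems~\ref{thm:ms}(a) and~\ref{thm:an}. For part (a) with $\tau=0$, use a small positive exponent instead.
\end{proof}

For $\mu>0$ and non-integer $\theta>0$, the sample paths thus have exactly the critical smoothness $\theta$, with no logarithmic correction. In this case \cite[Corollary~5.2]{KW} requires $n+\tau<\theta$, because \eqref{eq:KW2} fails at $n+\tau=\theta$.

\appendix
\section{Auxiliary results}\label{app}

The first lemma is a version of the standard dyadic chaining argument.

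\begin{lemma}\label{lem:chain}
Let $\tau\in(0,1)$, let $X=X_\Psi$ for some kernel $\Psi$, and let $U$ be $S$ or the identity semigroup. Suppose that for $0\le s<t\le1$ the covariance $\sC$ of $X(t)-U(t-s)X(s)$ satisfies
\[
\tr\sC+\ell(t-s)\|\sC\|\le\kappa^2(t-s)^{2\tau}.
\]
Then $X$ has a continuous modification with $\|X(t)-U(t-s)X(s)\|\le\xi(t-s)^\tau$ for all $s<t$, where $\|\xi\|_{L^2}\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be the supremum of $(t-s)^{-\tau}\|X(t)-U(t-s)X(s)\|$ over all dyadic intervals $[s,t]$. By (G2), for $\lambda\ge2$,
\[
\mathbb P(\xi_0>\kappa(1+\lambda))\le\sum_{k\ge0}2^ke^{-\lambda^2\ell(2^{-k})/2}\le2e^{-\lambda^2/2}.
\]
An interval $[s,t]$ with dyadic endpoints can be partitioned into dyadic intervals $[t_i,t_{i+1}]$ with at most two of each length, and
\[
X(t)-U(t-s)X(s)=\sum_iU(t-t_{i+1})\bigl[X(t_{i+1})-U(t_{i+1}-t_i)X(t_i)\bigr].
\]
This proves the bound at dyadic times, with $\xi$ a constant multiple of $\xi_0$.

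Now let $s<t\le s+2^{-k}$ be dyadic, and let $r$ be the largest multiple of $2^{-k}$ with $r\le s$. Then
\[
\|X(t)-X(s)\|\le4\xi2^{-k\tau}+\|(U(t-r)-U(s-r))X(r)\|.
\]
For fixed $k$ there are only finitely many $r$. So $X$ is uniformly continuous on the dyadic times, and its continuous extension is the required modification.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $\Psi(t)=t^aF(t)$ be a model kernel, $X=X_\Psi$, $R=R_\Psi$ and $K^2=\tr R(1)$.
\begin{enumerate}[\upshape(a),leftmargin=9mm]
\item $t^{2a+1}\|F(t)\|_2^2\lesssim\tr R(t)$ for $t\le1$.
\item Let $\tau\in(0,1)$ and let $\sC$ be the covariance of $\Delta_h^SX(t)$. If $\tr R(h)\le\kappa^2h^{2\tau}$ for all $h\le1$, then $\tr\sC\lesssim\kappa^2h^{2\tau}$. If $\ell(h)\|R(h)\|\le\kappa^2h^{2\tau}$ for all $h\le1$, then $\ell(h)\|\sC\|\lesssim\kappa^2h^{2\tau}$.
\item There is $\varepsilon=\varepsilon(a)>0$ such that, for $r\in(0,1]$, the process $Y=S(r)X$ has a continuous modification with
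\[
\|Y(t)-S(t-s)Y(s)\|\le\xi_r(t-s)^\varepsilon\quad(s<t),\qquad\|\xi_r\|_{L^2}\lesssim r^{-a-1/2}K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $\|F(t)\|_2\le M\|F(s)\|_2$ for $s\le t$ and integrate against $s^{2a}\rd s$.

(b) The kernel of $\Delta_h^SX$ is $\Psi(r)-S(h)\Psi(r-h)$. For $r>2h$ it equals $(1-(1-h/r)^a)\Psi(r)$, and the scalar factor is $O(h/r)$. For $r\le2h$ we estimate its two terms separately. With $|\cdot|$ denoting either the trace or the operator norm, this gives
\[
|\sC|\lesssim\sum_{k\ge0}4^{-k}|R(2^kh\wedge1)|.
\]
Both claims follow, since $\tau<1$ and $\ell(h)\le(1+k)\ell(2^kh\wedge1)$.

(c) The model kernel $S(r)\Psi(t)=t^aS(t)F(r)$ satisfies, by (a),
\[
\tr R_{S(r)\Psi}(h)\lesssim h^{2a+1}r^{-2a-1}K^2.
\]
Apply (b) and Lemma~\ref{lem:chain} with any exponent $0<\varepsilon<(a+\frac12)\wedge1$.
\end{proof}

\begin{lemma}\label{lem:op}
If $S$ is analytic, then every model kernel $\Psi(t)=t^aF(t)$ satisfies $t^{2a+1}\|F(t)\|^2\lesssim\|R_\Psi(t)\|$ for $t\le1$.
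\end{lemma}

\begin{proof}
Let $t=2h$ and fix $\kappa>0$ with $e^{-\kappa}M\le\frac12$. Integrating the derivative of $r\mapsto e^{-\kappa(r-h)/h}F(r+h)$ over $[h,2h]$ gives
\[
(I-e^{-\kappa}S(h))F(2h)=(\kappa/h+A)S(h)\int_h^{2h}e^{-\kappa(r-h)/h}F(r)\rd r.
\]
The operator $I-e^{-\kappa}S(h)$ has an inverse of norm at most $2$, and $\|(\kappa/h+A)S(h)\|\lesssim1/h$. By the Cauchy--Schwarz inequality,
\[
\|F(2h)\|\lesssim\frac1h\sup_{\|y\|\le1}\int_h^{2h}\|F(r)^*y\|_H\rd r\lesssim h^{-a-1/2}\|R_\Psi(2h)\|^{1/2}.\qedhere
\]
\end{proof}

\end{document}
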